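\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[square,comma,numbers,sort&compress]{natbib}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\textbf{\large Limits to Nonclassical Light from a Continuously Pumped Photon Condensate}

\vspace{\baselineskip}
\textbf{Abstract}
\end{center}

Bose-Einstein condensation (BEC) of light is considered in a pumped, lossy dye microcavity in the limit of fast thermalization. The number of molecules, the cavity spectrum, the couplings, and the pump profile are arbitrary, and no moment closure is used. Whether the sub-Poissonian statistics predicted for a closed cavity can survive is shown to depend on the number $H$ of molecules left unexcited when the condensate is large. If $H\geqslant3$, the degree of second-order coherence exceeds $1$ for the whole condensate and $4/3$ for every single mode, at all temperatures and pump powers. Both values are optimal, and the threshold is optimal to within one molecule. Similar bounds on the condensate hold at every order $l$ with $l(l+1)\leqslant2H$. For $H\to0$, the whole condensate can be sub-Poissonian with any number of molecules, and its Mandel parameter reaches $-(3-2\sqrt2)$.

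\vspace{\baselineskip}\noindent
\textbf{Keywords:} photon condensate, open microcavity, sub-Poissonian statistics, degrees of coherence, total positivity

\newpage
Light confined in a dye microcavity thermalizes and undergoes Bose-Einstein condensation (BEC)~\cite{Klaers2010}. The dye is a finite reservoir of excitations, and its size controls the fluctuations of the condensate~\cite{Klaers2012,Schmitt2014,Weitz2026}. Sob'yanin~\cite{Sobyanin2013a,Sobyanin2013b} found the exact multimode state of a closed cavity, in which the total number of photons and excited molecules is fixed. He showed that the degrees of second-order coherence of the whole and polarized condensates are in the ratio $3/4$. He also found sub-Poissonian statistics, for the whole condensate at low temperatures and for both at small photon numbers, and proposed the condensate as a source of nonclassical light (see also the review~\cite{Nyman2018}). A source, however, loses photons and must be pumped. The open cavity obeys the master equation of Kirton and Keeling~\cite{Kirton2013}, whose photon statistics has been studied numerically for small systems and by truncating the moment equations for large ones~\cite{Kirton2015,Ozturk2019}. To my knowledge, no general condition is known under which the nonclassical statistics persists or disappears.

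My purpose is to obtain such a condition for the full multimode system. I will extend the theory of Refs.~\cite{Sobyanin2013a,Sobyanin2013b} to a thermalized cavity with pump and loss and prove lower bounds on its degrees of coherence. These bounds exclude sub-Poissonian statistics for every red-detuned cavity with six or more molecules. I will also find a regime in which such statistics does occur in the steady state.

Let the cavity have finitely many modes $j$, with frequencies $\omega_j$ and photon numbers $n_j$. For spherical mirrors, these form levels $\omega_0+m\Omega$ of degeneracy $2(m+1)$, cut off at an arbitrarily large $m$, but the bounds will depend neither on this form nor on the cutoff. Assign to each mode the weight
\[
x_j=\frac{z_0}{z_1}\exp\Bigl[-\frac{\hbar(\omega_j-\omega_\text{e})}{k_BT}\Bigr],
\]
where $\omega_\text{e}$ is the zero-phonon frequency of the dye and $z_0$ and $z_1$ are the rovibrational partition functions of its two electronic states. Put $r=\max_jx_j$. The condensate consists of $d$ modes of weight $r$, with $d=2$ for two degenerate polarizations. It contains $n_0$ photons, and one of its modes, the polarized condensate, contains $n_{00}$ photons. The zero-delay degree of coherence of order $l$ is $g^{(l)}=\langle n^{\underline l}\rangle/\langle n\rangle^l$, where $n^{\underline l}=n(n-1)\cdots(n-l+1)$, and it carries the subscript of the corresponding photon number. Sub-Poissonian statistics means $g^{(2)}<1$, and classical light has $g^{(l)}\geqslant1$ for all $l$.

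The cavity contains $M$ molecules, labeled by $\mu$. The populations obey the following master equation~\cite{Kirton2013,Kirton2015,Keeling2016}. A ground-state molecule absorbs a photon from mode $j$ at the rate $A_{\mu j}n_j$. An excited molecule emits into this mode at the rate $x_jA_{\mu j}(n_j+1)$, in accordance with the Kennard-Stepanov relation. The couplings $A_{\mu j}>0$ are arbitrary, which allows for the positions and orientations of the molecules. In addition, a ground-state molecule is pumped at the rate $\epsilon\Gamma_\mu$, an excited one decays without emitting into the cavity at the rate $\epsilon\gamma_\mu$, and mode $j$ loses a photon at the rate $\epsilon\kappa_jn_j$, with $\kappa_j>0$. Denote by $\Gamma>0$ and $\gamma\geqslant0$ the averages of $\Gamma_\mu$ and $\gamma_\mu$ over the molecules. The \emph{thermalized steady state} is the limit of the stationary state as $\epsilon\to0$, when absorption and emission are fast compared with pump and loss.

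This limit is found by the standard averaging over fast transitions~\cite{Yin1998}. Let $X$ be the total number of photons and excited molecules. It increases at a rate of at most $\epsilon\Gamma M$ and decreases at a rate of at least $\epsilon\kappa_{\min}(X-M)$. The chain is irreducible and therefore has a unique stationary state. In this state the fluxes between $X$ and $X+1$ balance, so that
\[
\kappa_{\min}(X+1-M)\,\text{Prob}(X+1)\leqslant\Gamma M\,\text{Prob}(X).
\]
The tails are thus superexponential uniformly in $\epsilon$. Hence every sequence $\epsilon\to0$ has a subsequence along which the state converges together with all its moments.

Any such limit is stationary under absorption and emission alone. These processes connect all configurations with a given $X$ and obey detailed balance with the weight $\prod_jx_j^{n_j}$. Consequently, the photon distribution is
\begin{equation}
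\label{mixture}
\pi(\{n_j\})=\sum_{X=0}^\infty\frac{p_X}{Z_X}\binom{M}{X-\sum_jn_j}\prod_jx_j^{n_j},
\end{equation}
where $p_X$ is the probability of $X$ and $Z_X$ is a normalizing sum. For a fixed $X$, this is the distribution of Refs.~\cite{Sobyanin2013a,Sobyanin2013b}. Write $\langle\cdot\rangle_X$ for averages at fixed $X$, and let $h_X$ be the mean number of ground-state molecules. All molecules are equivalent in this distribution, and the flux balance becomes
\begin{equation}
\label{balance}
p_X\Gamma h_X=p_{X+1}\Bigl[\gamma(M-h_{X+1})+\sum_j\kappa_j\langle n_j\rangle_{X+1}\Bigr].
\end{equation}
This equation determines $p_X$, so the limit exists and is unique.

The main result involves a single parameter,
\begin{equation}
\label{H}
H=\frac{Mr}{1+r},
\end{equation}
the mean number of ground-state molecules when the chemical potential is clamped at the condensate level. Put $d^{\overline l}=d(d+1)\cdots(d+l-1)$. \emph{In the thermalized steady state, for every integer $l\geqslant2$,}
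\begin{equation}
\label{main}
g^{(l)}_0>1\quad\text{\emph{and}}\quad g^{(l)}_{00}>\frac{l!\,d^l}{d^{\overline l}}
\qquad\text{\emph{if}}\quad H\geqslant\frac{(d+l-2)(d+l-1)}{d}.
\end{equation}
\emph{Moreover, for every cavity mode $j$,}
\begin{equation}
\label{allModes}
g^{(2)}_j>\frac{2d}{d+1}\qquad\text{\emph{if}}\quad H\geqslant d+1.
\end{equation}
No restriction is placed on the pump power, the losses, or the photon number. The proof compares the cavity with auxiliary closed cavities that have additional condensate modes.

First consider the moments. For $k\geqslant d$, define
\begin{equation}
\label{series}
Z^k(s)=\frac{(1+s)^M}{(1-rs)^k}\,{\prod_j}'\frac1{1-x_js},\qquad Y^k(s)=\frac{Z^k(s)}{1+s},
\end{equation}
where the prime excludes the $d$ condensate modes. A subscript $X$ on a series denotes the coefficient of $s^X$, which is zero for $X<0$. Thus $Z^k_X$ is the partition function of a closed cavity with $k$ condensate modes and $X$ excitations. I omit the superscript when $k=d$. Expressing averages through partition functions with repeated modes is a familiar device (see, e.g., Ref.~\cite{Giraud2018}). In this cavity, the mean number of ground-state molecules and one plus the mean occupation of a single condensate mode are, respectively,
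\[
h^k_X=M\frac{Y^k_X}{Z^k_X},\qquad u^k_X=\frac{Z^{k+1}_X}{Z^k_X}.
\]
Since $Y$ contains the factor $(1-rs)^{-1}$, we have $Y_X\geqslant rY_{X-1}$. Together with $Z_X=Y_X+Y_{X-1}$, this gives
\begin{equation}
\label{hBound}
h_X\geqslant H\quad\text{for all }X.
\end{equation}

Put $Z^{[j]}=Z/(1-x_js)$. Then
\[
1+\langle n_j\rangle_X=\frac{Z^{[j]}_X}{Z_X},\qquad
\langle n_j\rangle_{X+1}=\frac{x_jZ^{[j]}_X}{Z_{X+1}},\qquad
M-h_{X+1}=\frac{MY_X}{Z_{X+1}}.
\]
With $\varphi_X=p_X/Z_X$, Eq.~\eqref{balance} takes the form
\begin{equation}
\label{t}
t_X\equiv\frac{\varphi_{X+1}}{\varphi_X}=\frac{\Gamma h_X}{\gamma h_X+\sum_j\kappa_jx_j(1+\langle n_j\rangle_X)}.
\end{equation}
Differentiating the condensate factors in Eq.~\eqref{series} $l$ times yields
\begin{equation}
\label{moments}
\frac{\langle n_0^{\underline l}\rangle}{d^{\overline l}}=\frac{\langle n_{00}^{\underline l}\rangle}{l!}=r^l\sum_X\varphi_{X+l}Z^{d+l}_X,
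\end{equation}
whence
\begin{equation}
\label{universal}
g^{(l)}_0=\frac{d^{\overline l}}{l!\,d^l}\,g^{(l)}_{00}.
\end{equation}
For $d=2$, the coefficient is $(l+1)/2^l$. The universal relation of Ref.~\cite{Sobyanin2013a} therefore holds in the thermalized steady state, at all orders, even if the pump and the losses distinguish the polarizations. It reflects the polarization invariance familiar from the theory of unpolarized light~\cite{Agarwal1971,Lehner1996}.

By Eq.~\eqref{universal}, it suffices to prove the first inequality in~\eqref{main}. Rewrite Eq.~\eqref{moments} as
\begin{equation}
\label{product}
\langle n_0^{\underline l}\rangle=\sum_Xp_X\prod_{i=0}^{l-1}F_i(X),\qquad F_i(X)=(d+i)\,r\,t_{X+i}\,u^{d+i}_X.
\end{equation}
I will show that $F_i(X)\geqslant F_0(X)$ for $i\leqslant l-1$. The difficulty is that the pump saturates, so that $t_X$ decreases with $X$, and this decrease must be compensated by Bose enhancement at every $X$.

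Next consider how an added excitation is shared in a closed cavity. I use the following classical fact~\cite{Aissen1952,Karlin1968}: if $T(s)$ is a finite product of factors $1+\xi s$ and $(1-\xi s)^{-1}$ with $\xi\geqslant0$, then every minor of the matrix $(T_{b-a})_{a,b\in\mathbb Z}$ is nonnegative. In particular,
\[
D_X[T]=T_X^2-T_{X-1}T_{X+1}\geqslant0,\qquad E_X[T]=\det(T_{X-1+b-a})_{a,b=0}^2\geqslant0.
\]
If $T$ contains $(1-rs)^{-2}$, the Cauchy-Binet formula further gives $D_X[T]\geqslant D_X[(1-rs)^{-2}]=r^{2X}>0$.

When $X$ increases by one, the mean number of excited molecules and the mean occupation of a single condensate mode change by
\begin{equation}
\label{increments}
e^k_X=h^k_X-h^k_{X+1}=\frac{MD_X[Y^k]}{Z^k_XZ^k_{X+1}},\qquad
c^k_X=u^k_{X+1}-u^k_X=\frac{rD_X[Z^{k+1}]}{Z^k_XZ^k_{X+1}}.
\end{equation}
These expressions follow on substituting $Z^k_X=Y^k_X+Y^k_{X-1}$ and $Z^k_X=Z^{k+1}_X-rZ^{k+1}_{X-1}$ in the numerators. Hence $e^k_X\geqslant0$ and $c^k_X>0$. The same calculation with $x_j$ in place of $r$ shows that no other occupation decreases, as is known for the canonical Bose gas~\cite{Suto2004}. All the increments sum to one, and so the share that does not enter the condensate satisfies
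\begin{equation}
\label{nu}
\nu^k_X\equiv1-kc^k_X\geqslant e^k_X.
\end{equation}

The key property is that the ratio of the two increments~\eqref{increments} does not decrease when a condensate mode is added:
\begin{equation}
\label{key}
\frac{e^{k+1}_X}{c^{k+1}_X}\geqslant\frac{e^k_X}{c^k_X}.
\end{equation}
To prove it, take any series $T$ and put $T^\xi=(1+\xi s)T$, $T^\eta=(1+\eta s)T$, and $T^{\xi\eta}=(1+\xi s)(1+\eta s)T$. Introduce the matrix $K=(T_{X-3+a+b})_{a,b=0}^2$, whose determinant is $-E_X[T]$, and form
\[
R_\xi KR_\eta^{\mathsf T}=
\begin{pmatrix}
T^{\xi\eta}_{X-1}&T^{\xi\eta}_X&T^\xi_{X-1}\\[2pt]
T^{\xi\eta}_X&T^{\xi\eta}_{X+1}&T^\xi_X\\[2pt]
T^\eta_{X-1}&T^\eta_X&T_{X-1}
\end{pmatrix},\qquad
R_\xi=\begin{pmatrix}\xi&1&0\\0&\xi&1\\0&1&0\end{pmatrix}.
\]
Since $\det R_\xi=-\xi$, this product has the determinant $-\xi\eta E_X[T]$. Its upper left and lower right $2\times2$ minors are $-D_X[T^{\xi\eta}]$ and $-D_X[T]$. Its upper right and lower left minors are $D_X[T^\xi]$ and $D_X[T^\eta]$. By the Desnanot-Jacobi identity, the determinant times the central element equals the product of the first two minors minus the product of the last two. Thus
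\begin{equation}
\label{identity}
D_X[T^\xi]\,D_X[T^\eta]-D_X[T]\,D_X[T^{\xi\eta}]=\xi\eta\,E_X[T]\,T^{\xi\eta}_{X+1}.
\end{equation}
Apply Eq.~\eqref{identity} to $T=Y^{k+2}$, first with $\xi=\eta=-r$ and then with $\xi=-r$, $\eta=1$. In these cases $T^{\xi\eta}$ is $Y^k$ and $Z^{k+1}$, respectively, so the right-hand side is nonnegative in the first case and nonpositive in the second:
\begin{align*}
D_X[Y^{k+1}]^2&\geqslant D_X[Y^k]\,D_X[Y^{k+2}],\\
D_X[Y^{k+2}]\,D_X[Z^{k+1}]&\geqslant D_X[Y^{k+1}]\,D_X[Z^{k+2}].
\end{align*}
Multiplying these inequalities and canceling the positive factor $D_X[Y^{k+1}]D_X[Y^{k+2}]$, we obtain
\[
D_X[Y^{k+1}]\,D_X[Z^{k+1}]\geqslant D_X[Y^k]\,D_X[Z^{k+2}].
\]
In view of Eq.~\eqref{increments}, this is inequality~\eqref{key}.

For $k>d$, relations~\eqref{nu} and~\eqref{key} now give
\[
\nu^k_X\geqslant e^k_X\geqslant c^k_X\,\frac{e_X}{c_X}\geqslant\frac{1-\nu^k_X}{k}\,\frac{d\,e_X}{1-e_X},
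\]
where the last step uses $0<d\,c_X\leqslant1-e_X$. Solving for $\nu^k_X$ yields
\begin{equation}
\label{nuBound}
\nu^k_X\geqslant\frac{d\,e_X}{k-(k-d)e_X}\geqslant\frac{d}{k}\,e_X.
\end{equation}
The second inequality is strict at $X=0$, because $e_0=M/Z_1>0$.

Finally consider the ratio
\begin{equation}
\label{ratio}
\frac{F_i(X)}{F_0(X)}=\frac{t_{X+i}u_{X+i}}{t_Xu_X}\cdot\frac{(d+i)\,u^{d+i}_X}{d\,u_{X+i}}.
\end{equation}
To bound the first factor, note from Eq.~\eqref{t} that
\[
\frac{\Gamma h_X}{t_Xu_X}=\gamma\frac{h_X}{u_X}+\sum_j\kappa_jx_j\frac{Z^{[j]}_X}{Z^{d+1}_X}.
\]
The term $h_X/u_X$ is nonincreasing in $X$ by Eq.~\eqref{increments}. Each term of the sum is also nonincreasing. Indeed, for $G=Z^{d+1}/(1-x_js)$ we have $Z^{[j]}=(1-rs)G$ and $Z^{d+1}=(1-x_js)G$, so that
\[
Z^{[j]}_XZ^{d+1}_{X+1}-Z^{[j]}_{X+1}Z^{d+1}_X=(r-x_j)D_X[G]\geqslant0.
\]
The first factor in Eq.~\eqref{ratio} is therefore at least $h_{X+i}/h_X$.

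The second factor is the telescoping product
\begin{equation}
\label{telescope}
\prod_{k=d}^{d+i-1}\frac{(k+1)\,u^{k+1}_{X_k}}{k\,u^k_{X_k+1}},\qquad X_k=X+i-1-(k-d).
\end{equation}
For any $X$, the relations $1/u^k_{X+1}=1-rZ^{k+1}_X/Z^{k+1}_{X+1}$ and $rZ^{k+2}_X/Z^{k+1}_{X+1}=u^{k+1}_{X+1}-1$ imply $u^{k+1}_X/u^k_{X+1}=1-c^{k+1}_X$. Hence, by relations~\eqref{nu} and~\eqref{nuBound},
\[
\frac{(k+1)\,u^{k+1}_X}{k\,u^k_{X+1}}=1+\frac{\nu^{k+1}_X}{k}\geqslant1+\frac{d\,e_X}{k(k+1)}.
\]
If $i\leqslant l-1$, only $k\leqslant d+l-2$ occur in the product~\eqref{telescope}. The condition in~\eqref{main} and the bound~\eqref{hBound} then give $k(k+1)/d\leqslant H\leqslant h_{X+1}$, and the last expression is at least $1+e_X/h_{X+1}=h_X/h_{X+1}$. As $X_k$ runs through $X,\dots,X+i-1$, the product~\eqref{telescope} is at least $h_X/h_{X+i}$.

Combining the two factors, we have $F_i(X)\geqslant F_0(X)$, with strict inequality for $i=1$, $X=0$. Equation~\eqref{product} and Jensen's inequality yield
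\[
\langle n_0^{\underline l}\rangle>\sum_Xp_XF_0(X)^l\geqslant\Bigl[\sum_Xp_XF_0(X)\Bigr]^l=\langle n_0\rangle^l,
\]
which proves~\eqref{main}.

Now turn to an arbitrary mode. For $0<x\leqslant r$, put $W^i=Z/(1-xs)^i$ and $\alpha_X(x)=Z_XW^2_X/(W^1_X)^2$, where the superscripts on $W$ are again labels. Since $x\,\partial_xW^i_X=i(W^{i+1}_X-W^i_X)$,
\[
x\,\partial_x\ln\alpha_X=2\Bigl(\frac{W^3_X}{W^2_X}-\frac{W^2_X}{W^1_X}\Bigr)=-\frac{2x^2D_{X-1}[W^3]}{W^1_XW^2_X}\leqslant0.
\]
Therefore $\alpha_X(x_j)\geqslant\alpha_X(r)=u^{d+1}_X/u_X$. With $f_X=x_jt_XZ^{[j]}_X/Z_X$, the analog of Eq.~\eqref{moments} for mode $j$ gives $\langle n_j\rangle=\sum_Xp_Xf_X$ and
\[
\langle n_j^{\underline2}\rangle=2\sum_Xp_Xf_X^2\,\alpha_X(x_j)\frac{t_{X+1}}{t_X}\geqslant\frac{2d}{d+1}\sum_Xp_Xf_X^2\,\frac{F_1(X)}{F_0(X)}.
\]
For $H\geqslant d+1$, the bound on $F_1/F_0$ and Jensen's inequality prove~\eqref{allModes}.

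For the twofold degenerate condensate, these results read
\begin{equation}
\label{physical}
g^{(2)}_0>1,\qquad g^{(2)}_j>\frac43\qquad\text{if}\quad H\geqslant3.
\end{equation}
The proof allows other modes to have weight $r$, so one may also apply it with $d=1$. This shows that no single mode is sub-Poissonian already for $H\geqslant2$. A red-detuned cavity, by which I mean $r\geqslant1$, has $H\geqslant M/2$. In the example of Ref.~\cite{Sobyanin2013a}, $M=10^6$ and $r>1$. The thermalized steady state then has $g^{(l)}_0>1$ and $g^{(l)}_{00}>2^l/(l+1)$ for all $2\leqslant l\leqslant999$, at every temperature and mean photon number. The sub-Poissonian curves of that paper describe a cavity prepared with a known $X$. They do not describe the steady state, however weak the pump and loss are.

The values in~\eqref{physical} cannot be raised. At zero temperature in a red-detuned cavity with $\omega_0<\omega_\text{e}$, we have $r\to\infty$ and $x_j/r\to0$ outside the condensate. Then $h_X\to M$ and $n_0\to X$. Equation~\eqref{balance} gives a Poisson distribution with the mean $\Gamma M/\kappa_0$, where $\kappa_0$ is the average loss rate of the condensate modes. This distribution replaces the Fock state of the closed cavity, and $g^{(2)}_0\to1$, $g^{(2)}_{00}\to4/3$.

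The threshold is also nearly optimal. Take $\gamma=0$ and only the $d$ condensate modes, so that $t_X\propto Y_X/Z^{d+1}_X$. For a weak pump, Eq.~\eqref{product} gives
\begin{equation}
\label{weak}
\lim_{\Gamma\to0}g^{(2)}_0=\frac{F_1(0)}{F_0(0)}=1+\frac{M-d-1}{d\,[M+(d+1)r]}.
\end{equation}
For $M=d$, this is below one at every $r$, whereas $H\to d$ as $r\to\infty$. The least threshold on $H$ that guarantees $g^{(2)}_0>1$ thus lies between $d$ and $d+1$. I have not determined it exactly.

It is the number of \emph{unexcited} molecules that matters, and sub-Poissonian light is possible for any $M$ if the cavity is strongly blue-detuned. Take $d=2$, $\gamma=0$, $\kappa_j=\kappa$, and $x_j=rq_j$ with fixed $q_j\leqslant1$. In the thermalized steady state, let $r\to0$ and $\Gamma\to\infty$ at fixed $\lambda=\Gamma Mr/\kappa$, so that $H\to0$. For $X<M$ we have $h_X\geqslant1$, and Eq.~\eqref{balance} gives $p_{X+1}/p_X\geqslant\Gamma/(\kappa M)\to\infty$. These values of $X$ therefore drop out.

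For $X=M+n$ with $n\geqslant0$, all molecules are excited in the limit, and the remaining $n$ excitations are photons. Let $a_n$ be the coefficient of $s^n$ in $\prod_j(1-q_js)^{-1}$. Then $Z_{M+n}\sim r^na_n$ and $Y_{M+n}\sim r^{n+1}a_{n+1}$, whence
\[
\frac{p_{M+n+1}}{p_{M+n}}=\frac{\Gamma h_{M+n}}{\kappa(n+1+h_{M+n+1})}\to\frac{\lambda\,a_{n+1}}{(n+1)\,a_n}.
\]
Since $h_{M+n}\leqslant h_M$, this ratio is at most $2\lambda a_1/(n+1)$ for small $r$, uniformly in $n$. The distribution and its moments thus converge to those of
\begin{equation}
\label{blue}
\pi(\{n_j\})\propto\frac{\lambda^n}{n!}\prod_jq_j^{n_j},\qquad n=\sum_jn_j.
\end{equation}
As $\lambda\to0$, we have $\langle n_0\rangle\sim2\lambda$ and $\langle n_0^{\underline2}\rangle\sim3\lambda^2$, so that $g^{(2)}_0\to3/4$ for any thermal cloud. When the cloud is frozen out, $n_0$ has the distribution proportional to $(n_0+1)\lambda^{n_0}/n_0!$. This is the sum of a Poisson variable with the mean $\lambda$ and an independent Bernoulli variable with the mean $\lambda/(1+\lambda)$. The degree of coherence and the Mandel parameter $Q_0=(g^{(2)}_0-1)\langle n_0\rangle$ are
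\begin{equation}
\label{mandel}
g^{(2)}_0=1-\frac1{(2+\lambda)^2},\qquad Q_0=-\frac{\lambda}{(1+\lambda)(2+\lambda)}.
\end{equation}
The whole condensate is then sub-Poissonian at every pump power. The minimum $Q_0=-(3-2\sqrt2)\approx-0.17$ is reached at $\lambda=\sqrt2$, where $\langle n_0\rangle=2$. By Eq.~\eqref{universal}, each polarization separately remains super-Poissonian.

It remains to discuss finite loss. The inequalities~\eqref{main} and~\eqref{allModes} are strict and the moments converge, so each of them holds for all sufficiently small $\epsilon>0$. I have no estimate of how small $\epsilon$ must be in the multimode problem. The restriction can, however, be removed in a reduced model. Keep only the condensate modes, with identical couplings and losses, and neglect both nonradiative decay and the depletion of ground-state molecules. The number $N$ of excited molecules is then pumped at a constant rate $P$, and photons are emitted, absorbed, and lost at the rates $BN(n_0+d)$, $An_0$, and $\kappa n_0$. All four constants are arbitrary and positive. The stationary state exists and has finite moments, since $\exp\{\theta[n_0+(1+\kappa/2A)N]\}$ is a Lyapunov function for small $\theta>0$.

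Put $\sigma=\langle n_0^{\underline2}\rangle-\langle n_0\rangle^2$. Stationarity of $X=N+n_0$ and of $X(X-1)$ gives $P=\kappa\langle n_0\rangle$ and $P\langle X\rangle=\kappa\langle n_0(X-1)\rangle$. Hence the covariance of $N$ and $n_0$ equals $-\sigma$. The flux balance between $n_0=n$ and $n_0=n+1$ reads
\[
B(n+d)\langle N\delta_{n_0,n}\rangle=(A+\kappa)(n+1)\langle\delta_{n_0,n+1}\rangle.
\]
Summing it over $n$, first directly and then after division by $n+d$, yields
\begin{gather*}
B\bigl[\langle N\rangle(\langle n_0\rangle+d)-\sigma\bigr]=(A+\kappa)\langle n_0\rangle,\\
B\langle N\rangle=(A+\kappa)\Bigl\langle\frac{n_0}{n_0+d-1}\Bigr\rangle>\frac{(A+\kappa)\langle n_0\rangle}{\langle n_0\rangle+d+\sigma/\langle n_0\rangle}.
\end{gather*}
Here the averaged fraction is taken to be zero at $n_0=0$. The last step is the Cauchy-Schwarz inequality, which is strict because $n_0$ takes more than one positive value. Eliminating $A+\kappa$ gives $\sigma(1+\langle N\rangle/\langle n_0\rangle)>0$. Thus $g^{(2)}_0>1$ in this model at any loss rate.

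In conclusion, I have established when continuous pumping destroys the sub-Poissonian statistics of a thermalized photon condensate. Three unexcited molecules suffice to make the whole condensate and every cavity mode super-Poissonian, whatever the spectrum, temperature, and pump power. With $H$ unexcited molecules, the condensate satisfies the classical inequality $g^{(l)}_0>1$ up to an order of about $\sqrt{2H}$. The universal relation survives at all orders. Sub-Poissonian light does occur when the dye is almost completely inverted, and its distribution has been found explicitly. The bounds concern equal-time correlations of noninteracting photons coupled to incoherently pumped molecules with a common spectrum. They do not cover long counting times, or regular and multilevel pumping, which are known to reduce laser noise~\cite{Golubev1984,Ritsch1991}.

The bound $g^{(2)}_{00}>4/3$ can be tested with a polarizer in a well-thermalized cavity with degenerate polarizations. A search for steady sub-Poissonian emission should instead use unpolarized detection and a blue-detuned cavity with a small, fully inverted ensemble of emitters.

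\end{document}
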